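\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fl}{\mathrm{Fl}}
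\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title[Quasiprojectivity of mixed period images]{A short proof of the quasiprojectivity of mixed period images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Bakker, Brunebarbe and Tsimerman that an admissible mixed period map has a quasiprojective image, on which the theta bundle is ample relative to the period image of the associated graded. Nonreduced bases are allowed. The simplification comes from proving more: the image is affine, not merely quasiaffine, over the image of the extension data between adjacent weights. By a theorem of Chevalley this can be checked on a smooth model, where a residue computation replaces the theory of mixed Hodge modules.
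\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an admissible variation of graded-polarized integral mixed Hodge structures on an algebraic space $X$. Write $\phi:X\to\cM$ for its period map and $\gr\phi:X\to\cD$ for that of $\gr^WE$. Call a morphism $f:X\to Y$ \emph{dominant} if $\O_Y\to f_*\O_X$ is injective. In their solution of Griffiths' conjecture \cite[Theorem 1.1 and \S6]{bbt}, Bakker, Brunebarbe and Tsimerman showed that $\gr\phi$ is a dominant algebraic map $X\to Z$ followed by a closed immersion $Z\to\cD$, and that $Z$ is quasiprojective.

The purpose of this paper is to give a simpler proof of their mixed version of this result.

\begin{thm}[{\cite[Theorem 1.1]{mixed}}]\label{thm main}
Let $X$ be a separated algebraic space of finite type over $\C$, not necessarily reduced, and let $\phi:X\to\cM$ be an admissible period map.
\begin{enumerate}
\item There are a dominant map of algebraic spaces $f$ and a closed immersion $\iota$ which make the following diagram commute:
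\[\begin{tikzcd}
X\arrow{rr}{\phi}\arrow{dr}[swap]{f}&&\cM\\
&Y\arrow[ru,hook,swap,"\iota"]&
\end{tikzcd}\]
\item The theta bundle $\Theta$ of $Y$ is algebraic.
\item $\Theta$ is ample relative to $Y\to Z$. Hence $Y$ is quasiprojective.
\end{enumerate}
\end{thm}

Here $\Theta=\bigotimes_w\Theta_w$, and $\Theta_w$ depends only on the subquotient $W_wE/W_{w-2}E$. That subquotient determines an extension
\begin{equation}\label{eq ext}
0\to L\to E'\to\Z(0)\to0,\qquad L=\Hom(\gr^W_wE,\gr^W_{w-1}E),
\end{equation}
and so a point of the intermediate Jacobian $J(L)=L_\C/(F^0L+L_\Z)$. One obtains $\Theta_w$ by restricting the Poincar\'e bundle to the graph of the polarization; see \S\ref{sect theta}. Like the Griffiths bundle, $\Theta$ is to be read as a $\Q$-bundle when the arithmetic group has torsion.

We deduce part (3) from the following statement, which is proved in \cite{mixed} with ``quasiaffine'' in place of ``affine''.

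\begin{thm}\label{thm affine}
In the situation of Theorem \ref{thm main}, let $Y_w$ be the image of the period map of $W_wE/W_{w-2}E$, taken modulo the full integral group. Then $Y\to\prod_wY_w$ is affine.
\end{thm}

If no two weights of $E$ are adjacent, this map factors through $Z$, and we get:

\begin{cor}
If no two weights of $E$ are adjacent, then $Y\to Z$ is affine.
\end{cor}

The stronger statement is the easier one to prove. Quasiaffineness does not descend along finite surjections, and the argument of \cite{mixed} takes place on the singular space $Y$ itself. It attaches mixed Hodge modules to variations on singular spaces, bounds the Hodge numbers of stalks of nonproper direct images, and uses an estimate of Hayama--Pearlstein to show that certain local functions are definable. Affineness does descend, by Chevalley's theorem. We can therefore work on a smooth variety with normal crossing boundary. There the monodromy is controlled by a single consequence of Griffiths transversality, formula \eqref{eq key}, and the local functions are visibly meromorphic.

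Parts (1) and (2) also become shorter. Both follow from one statement, Proposition \ref{prop alg}, which needs canonical extensions only on smooth varieties. The theorem of Brosnan--Pearlstein \cite{bp} used in \cite{mixed} is replaced by a little linear algebra. As in \cite{mixed}, we start from the pure case, definable GAGA \cite{bbt}, and the definability of mixed period maps \cite{bbkt}.

\subsection{Previous results}
Several ideas below come from \cite{mixed}, although none of its results is assumed. They are the proper extension in \S\ref{sect proper}, the use of a flag bundle to handle nilpotents, the view of the theta torsor as a period image, the covering attached to the Hodge classes at a point, and the passage from meromorphic to regular functions by GAGA. What is new is the strengthening to affineness and its proof on a smooth model.

The extension of the biextension bundle across a normal crossing divisor, which we reprove, is due to Brosnan--Pearlstein \cite{bp}. Step 2 of Proposition \ref{prop alg} is a form of Zariski's main lemma on holomorphic functions \cite{eh}. Liu--Shen \cite{ls1} use the same comparison of ideals in their proof of the pure case without o-minimality. The constraints that transversality puts on higher extension data are studied, for limit mixed Hodge structures, by Green--Griffiths--Robles \cite{ggr}. Related arguments near a compact fiber occur in the work of Deng--Tsimerman \cite{dt} and Liu--Shen \cite{ls2} on completions of pure period maps.

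\subsection{Outline}
Parts (1) and (2) of Theorem \ref{thm main} are proved in \S\ref{sect alg}, together with part (3) for two adjacent weights. In \S\ref{sect setup} we give a criterion for affineness and carry out the residue computation. These are combined in \S\ref{sect proof} to prove Theorem \ref{thm affine} and part (3).

\subsection{Notation}
Algebraic spaces are separated and of finite type over $\C$, and smooth varieties may be disconnected. Definability refers to $\R_{\an,\exp}$, and definable spaces and maps are complex analytic. One letter denotes an algebraic space and its associated definable and analytic spaces. A \emph{good compactification} is a smooth projective one with simple normal crossing boundary.

\section{Algebraicity of images and of theta bundles}\label{sect alg}

Let $V_\Z$ be a lattice with a rational filtration $W$ and with forms $q_w$ on the graded pieces. The graded-polarized mixed Hodge structures on $V$ with given Hodge numbers form a period domain $M$. It is open in the smooth variety $\check M$ of filtrations $F$ which have the prescribed numbers $\dim\gr^p_F\gr^W_w$ and are isotropic on each $\gr^W_w$. Whether $F\in\check M$ lies in $M$ depends only on the filtration it induces on $\gr^W$. A \emph{period space} is a quotient $\cM=\Gamma\backslash M$, where $\Gamma$ has finite index in $\G(\Z)=\Aut(V_\Z,W,q_\bullet)$.

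Let $\Gamma_3\subset\G(\Z)$ be the normal subgroup acting trivially on $\gr^WV_\Z\otimes\Z/3$. We say that $\cM$ has \emph{full level} if $\Gamma=\G(\Z)$, has \emph{level $3$} if $\Gamma=\Gamma_3$, and is \emph{fine} if $\Gamma\subset\Gamma_3$. No root of unity other than $1$ is an eigenvalue of an element of $\Gamma_3$. So for fine $\cM$ the map $M\to\cM$ is a covering, and local monodromies, being quasi-unipotent, are unipotent.

\subsection{Background on period maps}
As in \cite{mixed}, the period map of a variation on $X$ with monodromy in $\Gamma$ is \emph{admissible} if it is definable and the variation on $X^\red$ is admissible in the sense of \cite{kashiwara}. Transversality is not imposed in nilpotent directions. Admissible variations on a smooth variety form an abelian category closed under tensor products, duals and weight subquotients \cite{kashiwara}.

Let $S$ be smooth and quasiprojective with good compactification $\bar S$, and let $\cM$ be fine. A \emph{test disk} is a holomorphic map $v:\Delta\to\bar S$ with $v(\Delta^*)\subset S$. A period map $\phi:S\to\cM$ is admissible when two conditions hold on each test disk. First, the logarithm $N$ of the monodromy has a weight filtration relative to $W$. Second, the lift of $\phi\circ v$ to $M$ is $\exp(\frac{\log t}{2\pi i}N)\psi(t)$ with $\psi:\Delta\to\check M$ holomorphic.

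In that case, by \cite[Proposition 4.3]{bbkt}, each point of $\bar S$ is the center of a polydisk $P$, meeting the boundary in coordinate hyperplanes, on which every multivalued lift of $\phi$ has the form
\begin{equation}\label{eq orbit}
\exp\Big(\sum_kz_kN_k\Big)\psi(t),\qquad z_k=\frac{\log t_k}{2\pi i},\qquad\psi:P\to\check M\text{ holomorphic}.
\end{equation}
Here $N_k$ is the logarithm of the monodromy around $t_k=0$. If all $N_k$ vanish then $\psi(P)\subset M$, by the removable singularity theorem for $\gr^W$ \cite[(4.11)]{schmid}.

We use o-minimality through the next two theorems.

\begin{thm}[\cite{bbkt}]\label{thm bbkt}
Period spaces carry definable structures, functorially for morphisms of mixed Hodge data. A fine period space has a finite definable open cover over which $M\to\cM$ has definable sections. The period map of an admissible variation on a reduced algebraic space is definable.
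\end{thm}

The morphisms we need are change of level, passage to weight subquotients, formation of \eqref{eq ext}, and the duality map and $\G_m$-action of \S\ref{sect theta}.

\begin{thm}[{\cite[\S3 and Theorem 4.2]{bbt}}]\label{thm gaga}\leavevmode
\begin{enumerate}
\item Closed definable subspaces of algebraic spaces are algebraic, and so are definable maps between algebraic spaces.
\item A proper definable map from an algebraic space to a definable space is a dominant map of algebraic spaces followed by a definable closed immersion.
\end{enumerate}
\end{thm}

Analytification is exact and faithful on definable coherent sheaves \cite[\S2]{bbt}, so inclusions between closed definable subspaces can be checked analytically.

\subsection{Proper extensions of period maps}\label{sect proper}
Given $\phi$ and $\bar S$ as above, let $S^+\subset\bar S$ be the complement of the boundary components with nontrivial monodromy. By \eqref{eq orbit}, $\phi$ extends holomorphically to $S^+$.

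\begin{prop}\label{prop proper}
Let $S$ be smooth and quasiprojective, $\cM$ fine, and $\phi:S\to\cM$ admissible. Every good compactification of $S$ is dominated by one for which $S^+\to\cM$ is proper and definable.
\end{prop}

\begin{proof}
Cover the given compactification by finitely many polydisks as in \eqref{eq orbit}, each meeting each boundary component in at most one hyperplane. A test disk $v$ centered in such a polydisk $P$ has monodromy logarithm $\sum_k\ord_0(v^*t_k)N_k$. Taking matrix entries and clearing denominators, we attach to $P$ finitely many divisors $A$ supported on the boundary, such that the monodromy is trivial exactly when $\ord_0v^*A=0$ for all of them.

Write $A=A_+-A_-$ with $A_\pm$ effective. Let $\bar S$ be a good compactification on which the ideals $\O(-A_+)+\O(-A_-)$, for all $P$ and $A$, become invertible. Near any $p\in\bar S$ the pullback of each $A$ is then effective or antieffective. Suppose a test disk centered at $p$ has trivial monodromy, and let $P$ contain the image of $p$. The pullbacks of the divisors attached to $P$ must be zero near $p$. So all test disks centered near $p$ have trivial monodromy, and $p\in S^+$.

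Let $\Sigma\subset\bar S\times\cM$ be the closure of the graph of $\phi|_S$. It is definable and proper over $\cM$. It is also analytic: if a closed analytic subset of the complement of an analytic set is definable, its closure is analytic \cite[Theorem 4.4]{ps}. Any $(p,x)\in\Sigma$ is therefore the center of a holomorphic disk in $\Sigma$ which projects to a test disk. The period map extends over this disk, so its monodromy is trivial and $p\in S^+$. Thus $\Sigma$ is the graph of $S^+\to\cM$.
\end{proof}

\subsection{Algebraicity of images}

\begin{defn}
A \emph{period image} is a closed definable subspace of a period space whose support is the closure of the image of an admissible period map. Its nilpotent structure is arbitrary.
\end{defn}

Passing to a dense open subset of the reduced source, we may always take that admissible map to be defined on a smooth quasiprojective variety.

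\begin{prop}\label{prop alg}
Every period image $T\subset\cM$ is algebraic.
\end{prop}

\begin{proof}
In Steps 1 and 2 we assume $\cM$ fine. By Proposition \ref{prop proper}, the support of $T$ is then the image of a proper definable map $\phi:S^+\to\cM$.

\emph{Step 1. Some algebraic thickenings.}
The frames $\exp(\sum z_kN_k)v$, for $v$ flat, extend the flat bundle on $S^+$ to $\bar S$. The filtration $W$ and the forms $q_w$ extend, and so does $F$ by \eqref{eq orbit}. All of these are algebraic by GAGA. Hence we have an algebraic bundle of filtrations $\Fl\to S^+$ with fiber $\check M$, and $F$ is an algebraic section. Let $S_n\subset\Fl$ be the $n$th infinitesimal neighborhood of this section.

Sending a filtration to its class in $\cM$ identifies a neighborhood of the section with a neighborhood of the graph of $\phi$ in $S^+\times\cM$. This gives a proper map $\phi_n:S_n\to\cM$. To see that it is definable, note that flat frames over definable open sets are definable, because $\exp(\sum z_kN_k)$ is definable on products of sectors. Let $\cM_\alpha$ be a member of the cover in Theorem \ref{thm bbkt}, viewed in $M$ through its section. Over $\phi^{-1}(\cM_\alpha)$ a flat frame identifies $\Fl$ with $\phi^{-1}(\cM_\alpha)\times\check M$, and $\phi_n$ with the projection to $\cM_\alpha\subset\check M$.

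By Theorem \ref{thm gaga}(2), $\phi_n$ has an algebraic image $Y_n\subset\cM$. The ideals $I_n$ of the $Y_n$ decrease. The fiber of $S_n$ over $s\in S^+$ maps isomorphically to the $n$th neighborhood of $\phi(s)$. So sections of $I_n^\an$ vanish to order at least $n+1$ at every point of $T$.

\emph{Step 2. $T\subset Y_n$ for large $n$.}
Put $\cK_n=I_n\O_T$. The supports of the $\cK_n$ form a decreasing sequence of closed algebraic subsets of $Y_0$, so they equal a fixed set $C$ for $n\geq n_0$. Suppose $C$ is nonempty. Choose a smooth point $x$ of $C$, and let $\mathfrak p\subset\O^\an_{\cM,x}$ be the ideal of $C$. A function vanishing to order $n+1$ at all points of a submanifold lies in the $(n+1)$st power of its ideal. So on analytic stalks
\[\cK_{n,x}\subset\cK_{n_0,x}\cap\mathfrak p^{n+1}\O_{T,x}.\]
A power of $\mathfrak p$ kills $\cK_{n_0,x}$ by the Nullstellensatz, so the right side vanishes for large $n$ by Artin--Rees. This contradicts $x\in C$. Thus $T\subset Y_{n_0}$, and $T$ is algebraic by Theorem \ref{thm gaga}(1).

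\emph{Step 3. Arbitrary level.}
Put $\widetilde\cM=(\Gamma\cap\Gamma_3)\backslash M$ and $G=\Gamma/(\Gamma\cap\Gamma_3)$. The preimage $\widetilde T\subset\widetilde\cM$ of $T$ is a period image, as one sees by passing to the \'etale $G$-cover of the source defined by the monodromy. It is therefore algebraic. Since $T=\widetilde T/G$ analytically, $T$ is the image of the proper map $\widetilde T\to\cM$, and Theorem \ref{thm gaga}(2) applies.
\end{proof}

\begin{cor}\label{cor image}
Let $\phi:X\to\cM$ be a definable map from an algebraic space whose values lie in the support of a period image. Then $\phi$ factors algebraically through a period image. Moreover, it is a dominant algebraic map $X\to Y$ followed by a definable closed immersion.
\end{cor}

\begin{proof}
The ideal $I$ of the given period image pulls back into the nilradical of $\O_X$. So $\phi$ factors through the period image $T$ defined by a power of $I$. The map $X\to T$ is algebraic by Theorem \ref{thm gaga}(1), and we let $Y$ be its scheme-theoretic image.
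\end{proof}

This proves Theorem \ref{thm main}(1), and shows that the space $Y$ there is a period image. We call $Y$ the \emph{image} of $\phi$. By Theorem \ref{thm gaga}(1) it is the smallest closed definable subspace through which $\phi$ factors. Hence definable maps of period spaces induce algebraic maps of images, such as $Y\to Z$.

\subsection{Blended extensions}\label{sect blended}
We recall a standard description of Grothendieck's \emph{extensions panach\'ees}. Suppose the weights of $V$ lie in $[a,b]$, with $b-a\geq2$, and that $\cM$ has level $3$. Write $\cM_{[c,d]}$ for the level $3$ period space of $W_dV/W_{c-1}V$, and consider
\[\pi:\cM\to\cN:=\cM_{[a,b-1]}\times_{\cM_{[a+1,b-1]}}\cM_{[a+1,b]}.\]
The fiber product is taken along submersions, so $\cN$ is a manifold. Define $\check N$ in the same way from the varieties $\check M_{[c,d]}$. Put
\[H=\Hom(\gr^W_bV,\gr^W_aV)\subset\End(V).\]
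Each point of $M$ gives $H$ a pure Hodge structure of weight $a-b\leq-2$. The product of two elements of $H$ is zero, and $1+H$ is the group of automorphisms of $V$ that are trivial on $W_{b-1}$ and on $V/W_a$.

\begin{lemma}\label{lemma blended}
The map $\check M\to\check N$ has holomorphic sections near every point, and its fiber through $F$ is $(1+H_\C)F\cong H_\C/F^0H$. Every point of $\cN$ has a neighborhood $U$ with a holomorphic map $\sigma:U\to M$ such that $(u,h)\mapsto(1+h)\sigma(u)$ induces an isomorphism over $U$
\[(U\times H_\C)/(F^0H+H_\Z)\cong\pi^{-1}(U).\]
\end{lemma}

\begin{proof}
Let $(F',F'')\in\check N$. Choose a basis of $\gr^W_bV_\C$ adapted to its filtration, the $j$th vector having level $p_j$. Lift that vector to $(F'')^{p_j}$, and then to a vector $e_j\in V_\C$. Locally on $\check N$ this can be done holomorphically. The filtration
\[F^p=(F')^p+\operatorname{span}\{e_j:p_j\geq p\}\]
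lies over $(F',F'')$. Every filtration over $(F',F'')$ arises in this way after changing the $e_j$ by elements of $W_a$, that is, after applying some $1+h$. Also, $1+h$ fixes $F$ if and only if $h\in F^0H$.

Writing matrices in block triangular form, we see that $\Gamma_3/(1+H_\Z)$ is the fiber product of the level $3$ groups occurring in $\cN$, along surjective maps. These groups act freely. So $\cN$ is the quotient of the fiber product of the period domains by a free action of $\Gamma_3/(1+H_\Z)$, and the second claim follows.
\end{proof}

\subsection{Theta bundles}\label{sect theta}
Let $(L,q)$ be polarized of weight $-1$, with $q$ scaled to be integral. Apply \S\ref{sect blended} to a lattice $V$ with graded pieces $\Z(1)$, $L$, $\Z(0)$, and call its level $3$ period space $\cB$. Here $H=\Z(1)$ and $F^0H=0$, so $\cB\to\cN$ is a torsor under $\C/\Z=\G_m$. This is the biextension torsor. Over a fixed Hodge structure $L$ it is the Poincar\'e torsor on the product of $J(L)$ and its dual \cite[\S3]{hain}.

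The space $\cJ=\cB_{[-1,0]}$ classifies extensions of $\Z(0)$ by $L$. Dualizing an extension and pulling it back along $q:L\to L^\vee(1)$ gives a map $\cJ\to\cB_{[-2,-1]}$. Let $\cT\subset\cB$ be the preimage of its graph. This is a closed definable subspace and a $\G_m$-torsor over $\cJ$, and the \emph{theta bundle} is the associated line bundle. Its Chern class on $J(L)$ is
\begin{equation}\label{eq chern}
2q\in\textstyle\bigwedge^2L_\Z^\vee=H^2(J(L),\Z).
\end{equation}
Signs are normalized as usual: $q(Cv,\bar v)>0$ for the Weil operator $C$, and the theta bundle of a polarized abelian variety is ample.

\begin{prop}\label{prop theta}
If $Y\subset\cJ$ is a period image, then so is $\cT_Y:=\cT\times_\cJ Y\subset\cB$.
\end{prop}

\begin{proof}
Choose an admissible map $S\to\cJ$ with dense image in $Y$, where $S$ is smooth with good compactification $\bar S$. The image of $\cT_S$ is dense in $\cT_Y$. So it suffices to give $\cT_S$ an algebraic structure for which $\cT_S\to\cB$ is admissible. Transversality is automatic. Indeed, $\nabla F^p\subset F^{p-1}\otimes\Omega^1$ can be checked in $W_{-1}$ when $p\geq1$, since then $F^p\subset W_{-1}$. It can be checked in $V/W_{-2}$ when $p\leq0$, since then $W_{-2}\subset F^{p-1}$.

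\emph{Step 1. Linear algebra.}
Let $N\in\End(V_\Q)$ induce on $V/W_{-2}$ and $W_{-1}$ the monodromy logarithms of a test disk in $\bar S$. We claim that there are a lift $e\in V_\Q$ of $1\in\Q(0)$ and an $N$-stable subspace $L'$ with
\begin{equation}\label{eq split}
Ne\in W_{-2},\qquad W_{-1}=L'\oplus W_{-2}.
\end{equation}
Work first in $V/W_{-2}$, with its relative weight filtration $W^N$. Lift $1$ to $e\in W^N_0$. Then $Ne\in W^N_{-2}L$, and $W^N_{-2}L\subset NL$ because $W^N$ induces on $L$ the monodromy filtration centered at $-1$. So we may correct $e$ by an element of $L$ to get $Ne=0$ in $V/W_{-2}$. Thus the extension $V/W_{-2}$ splits compatibly with $N$, and hence so does its rational dual $W_{-1}$. This proves \eqref{eq split}.

As $N$ kills $W_{-2}$, we get $NW_{-1}\cap W_{-2}=0$. In particular $c(N):=Ne\in W_{-2}=\Q$ does not depend on the choice of $e$.

\emph{Step 2. Extension to $\bar S$.}
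On a small polydisk $P$, the map $S\to\cN$ has the form \eqref{eq orbit}. Lift $\psi$ to a holomorphic family of filtrations of $V$, by Lemma \ref{lemma blended}. Lift the monodromies to elements $\exp(N_k)$ of the level $3$ group of $V$. The lifts of a given monodromy differ by $H_\Z=\Z$, so exactly one has $0\leq c(N_k)<1$, and we take that one.

These $N_k$ commute. Indeed $[N_k,N_l]\in H$, and for $e$ adapted to $N_k$ as in \eqref{eq split},
\[[N_k,N_l]e=N_kN_le\in N_kW_{-1}\cap W_{-2}=0.\]
Therefore $\tau_P=\exp(\sum z_kN_k)\psi$ is a single-valued section of $\cT_S$ over $P\cap S$.

Compare $\tau_P$ and $\tau_{P'}$ near a point of $P\cap P'$. The number $c(N)$ is invariant under conjugation by $\Gamma_3$. So after a change of flat frame, both sections use the same $N_k$ for each boundary component through the point. The remaining factors and the change of coordinates can be absorbed into $\psi$. The two maps $\psi$ then differ by $1+h$ with $h$ holomorphic, and $\tau_{P'}/\tau_P=\exp(2\pi ih)$ is a unit. Hence the $\tau_P$ extend $\cT_S$ to a $\G_m$-torsor on $\bar S$, which is algebraic by GAGA.

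\emph{Step 3. Admissibility.}
A test disk for $\cT_S$ lies over a test disk $v$ for $S$, and is equal to $\tau_P\circ v$ times $t^m$ times a unit. Its lifted period map is thus $\exp(\frac{\log t}{2\pi i}N)\psi_1(t)$, with $\psi_1$ holomorphic on $\Delta$ and $N$ as in Step 1. By \eqref{eq split}, $(V_\Q,W,N)$ is the direct sum of $L'$ and $\Q e\oplus W_{-2}$. Each summand has a relative weight filtration: the monodromy filtration on the first, and $W$ on the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
For a period image $Y\subset\cJ$, the space $\cT_Y$ is algebraic by Propositions \ref{prop theta} and \ref{prop alg}. Its projection and $\G_m$-action are algebraic by Theorem \ref{thm gaga}(1). They make it an \'etale $\G_m$-torsor, since smoothness, surjectivity and the isomorphism $\G_m\times\cT_Y\cong\cT_Y\times_Y\cT_Y$ can be checked analytically.

Next let $Y$ be a period image in any fine period space. For each $w$, the extension \eqref{eq ext} gives a definable map $Y\to\cJ$, which factors algebraically through a period image by Corollary \ref{cor image}. So the pullback $\Theta_w$ of the theta bundle is algebraic. Its algebraic structure is the natural one of \cite{mixed}, namely the one for which the map from the torsor to $\cB$ is definable.

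At arbitrary level write $Y=\widetilde Y/G$, as in Step 3 of Proposition \ref{prop alg}. By functoriality $G$ acts on the bundle $\Theta_w$ over $\widetilde Y$, and the action is algebraic by Theorem \ref{thm gaga}(1). Stabilizers act trivially on the fibers of $\Theta_w^{|G|}$, so this power descends to $Y$.
\end{proof}

\begin{lemma}\label{lemma adjacent}
Let $Y\subset\cM_{[w-1,w]}$ be a period image, and let $Z_{w-1},Z_w$ be its images in the full level period spaces of the two graded pieces. Then $\Theta_w$ is ample relative to $Y\to Z_{w-1}\times Z_w$.
\end{lemma}

\begin{proof}
The space $\cM_{[w-1,w]}$ is a bundle of compact tori $J(L)$ over the product of the level $3$ pure period spaces. So our map is proper, and it suffices to prove ampleness on each fiber \cite[Divisors on Algebraic Spaces, Relative ampleness and cohomology]{stacks}.

Let $A$ be an integral closed subspace of a fiber, of dimension $d>0$. It lies in one torus $J(L)$. It is dominated by a subvariety of some $S^+$ as in Proposition \ref{prop proper}, so its smooth locus is Griffiths transverse. That is, its tangent spaces lie in $F^{-1}L/F^0L$. This subspace of $L_\C/F^0L\cong L_\R$ is the real part of $L^{-1,0}\oplus L^{0,-1}$, with complex structure $-C$, and $q$ is a positive $(1,1)$-form on it. By \eqref{eq chern}, $\Theta_w^d\cdot A=\int_A(2q)^d>0$. The Nakai--Moishezon criterion for proper algebraic spaces \cite[Theorem 3.11]{kollar} now gives ampleness.
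\end{proof}

\section{Setup for the proof of affineness}\label{sect setup}

This section contains two independent results, neither of which uses o-minimality. The first reduces affineness to the existence of meromorphic functions near each fiber of a smooth model. The second will provide these functions.

\subsection{A criterion for affineness}
Chevalley's theorem states that a separated noetherian algebraic space which receives a finite surjection from an affine scheme is affine \cite[III.4.1]{knutson}. It makes no assumption of reducedness or normality.

\begin{prop}\label{prop criterion}
Let $Y\to R$ be a map of algebraic spaces and $g:S'\to R$ a proper map from a smooth variety. Let $D\subset S'$ be a divisor with complement $S^+$, and $S^+\to Y$ a proper surjection over $R$. Suppose that each $y\in R(\C)$ has a Euclidean neighborhood $U$ and meromorphic functions $\xi=(\xi_1,\dots,\xi_n)$ on $g^{-1}(U)$, holomorphic off $D$, such that
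\[(g,\xi):g^{-1}(U)\setminus D\to U\times\C^n\]
is proper and each of its fibers is contracted in $Y$. Then $Y\to R$ is affine.
\end{prop}

\begin{proof}
The claim is \'etale local on $R$, so let $R$ be affine. Let $S^+\to Y'\to Y$ be the Stein factorization. By Chevalley's theorem it suffices to show that $Y'\to R$ is affine over a Zariski neighborhood of each $y\in R(\C)$.

After shrinking $U$, the $\xi_j$ are sections of $\O(mD)$ for some $m$. Proper direct images commute with analytification \cite[XII.4.2]{sga1}. So $g^\an_*\O(mD)$ is generated by finitely many algebraic sections $h=(h_1,\dots,h_r)$, which are regular functions on $S^+$. Shrinking $U$ again, we have $\xi=(A\circ g)h$ for a holomorphic matrix $A$ on $U$. Hence over $U$ the map $(g,h):S^+\to R\times\Abb^r$ is also proper, with fibers contracted in $Y$. It descends to a map $\kappa:Y'\to R\times\Abb^r$, which has finite fibers over $U$.

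The closure of the graph of $h$ in $S'\times\Abb^r$ is proper over $R\times\Abb^r$. Let $B\subset R$ be the union of the image of the boundary of this graph and the image of the positive-dimensional fibers of $\kappa$. Then $B$ is constructible and misses $U$, so its Zariski closure misses $y$. Over the complement of that closure, $\kappa$ is proper and quasifinite, hence finite. So $Y'$ is affine over that open subset of $R$.
\end{proof}

\subsection{Monodromy near a fiber}\label{sect monodromy}
We return to the setting of \S\ref{sect blended}. Fix $y\in\cN$, and choose $U\ni y$ and $\sigma$ as in Lemma \ref{lemma blended}. Write $F_uH$ for the Hodge filtration of $H$ at $\sigma(u)$, and put
\[\Lambda=H_\Z\cap F^{-1}_yH,\qquad\cM_\Lambda=(U\times H_\C)/(F^0H+\Lambda).\]
Thus $\cM_\Lambda\to\pi^{-1}(U)$ is a Galois covering with group $H_\Z/\Lambda$.

\begin{prop}\label{prop lift}
Let $g:S'\to U$ be a proper holomorphic map from a manifold, and $D\subset S'$ a normal crossing divisor. Let $\phi:S'\setminus D\to\cM$ be a period map with $\pi\circ\phi=g$, of the form \eqref{eq orbit} near every point of $S'$. After shrinking $U$, the map $\phi$ lifts to $\cM_\Lambda$. Near each point of $K=g^{-1}(y)$ the lift is $(g,\nu)$, where
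\begin{equation}\label{eq nu}
\nu=\sum_kz_kN_k+\mu(t),
\end{equation}
the $N_k$ lie in $\Lambda$, and $\mu$ is holomorphic with values in $H_\C$.
\end{prop}

\begin{proof}
\emph{Step 1. The local form.}
On a small polydisk $P$ centered at $p\in K$, take any multivalued lift of $\phi$ of the form $(1+\nu)\sigma(g)$. Its monodromy lies in $1+H_\Z$, so $N_k\in H_\Z$ in \eqref{eq orbit}. Hence $\psi$ and $\sigma(g)$ have the same image in $\check N$. By Lemma \ref{lemma blended}, $\psi=(1+\mu)\sigma(g)$ with $\mu$ holomorphic on $P$. So we may take $\nu$ as in \eqref{eq nu}, for now with $N_k\in H_\Z$.

\emph{Step 2. Transversality.}
Shrinking $U$, choose holomorphic sections $e_j(u)\in\sigma(u)^{p_j}$ that give an adapted basis of $\gr^W_b$. Choose also a holomorphic family of projections $\rho_u:V_\C\to W_a$ preserving the filtration $\sigma(u)$. Define an $H_\C$-valued holomorphic $1$-form $\alpha$ on $U$ by $\alpha(e_j)=-\rho(de_j)$. On $P\setminus D$ we have
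\[d\big((1+\nu)e_j\big)=(1+\nu)\big(d\nu(e_j)+g^*de_j\big).\]
Transversality therefore says that $d\nu(e_j)+g^*de_j$ has values in $\sigma(g)^{p_j-1}$. Applying $\rho$, we find that $d\nu-g^*\alpha$ has values in $F^{-1}H$. Write $d\mu-g^*\alpha=\sum_k\beta_k\,dt_k$, with $\beta_k$ holomorphic on $P$. Contracting with $t_k\,\partial/\partial t_k$ gives
\begin{equation}\label{eq key}
\frac{N_k}{2\pi i}+t_k\beta_k(t)\in F^{-1}_{g(t)}H,
\end{equation}
first off $D$, and then on all of $P$ by continuity.

At $t=0$ this says that $N_k\in\Lambda$. Let $\lambda:H_\C\to H_\C/F_y^{-1}H$ be the projection. Along $K\cap P$, formula \eqref{eq key} now reads $t_k\lambda(\beta_k)=0$. So on each irreducible component of $K\cap P$, and for each $k$, one of $t_k$ and $\lambda(\beta_k)$ vanishes identically. In both cases $\lambda(\beta_k)\,dt_k$ restricts to zero on the smooth locus of the component. So does $g^*\alpha$, since $g$ is constant there. It follows that \emph{$\lambda(\mu)$ is locally constant on $K\cap P$.}

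\emph{Step 3. Gluing.}
Pull back the covering $\cM_\Lambda\to\pi^{-1}(U)$ along $\phi$. Since $N_k\in\Lambda$, it is trivial over each $P\setminus D$, so it extends to a covering $\widetilde\Omega\to\Omega$ of a neighborhood $\Omega$ of $K$ in $S'$. A point of $\widetilde\Omega$ over $p\in K$ is a germ of a lift \eqref{eq nu}. Assign to it the value $\lambda(\mu(p))$. This is well defined, because changing the coordinates or the representative $\nu$ changes $\mu(p)$ by an element of $\Lambda_\C+F^0_yH\subset F_y^{-1}H$.

The resulting function on $\widetilde\Omega|_K$ is locally constant by Step 2. An element $h\in H_\Z$ changes it by $\lambda(h)$, which is zero only for $h\in\Lambda$. So the function separates the points of each fiber, and the covering is trivial over each connected component of $K$. A section over the compact set $K$ extends to a neighborhood of $K$. As $g$ is proper, that neighborhood is all of $S'$ after shrinking $U$.
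\end{proof}

\section{Proof of affineness and quasiprojectivity}\label{sect proof}

\subsection{Induction step}
Let $\pi:\cM\to\cN$ be as in \S\ref{sect blended}.

\begin{prop}\label{prop step}
Let $Y\subset\cM$ be a period image. Let $R\subset\cN$ be a closed definable subspace which is algebraic and through which $\pi|_Y$ factors. Then $Y\to R$ is affine.
\end{prop}

\begin{proof}
Choose an admissible map $\phi:S\to\cM$ with dense image in $Y$, with $S$ smooth and quasiprojective. The map $S\to R$ is algebraic. Take a compactification $\bar R$ of $R$ \cite{clo} and a good compactification $\bar S$ mapping to $\bar R$. By Proposition \ref{prop proper} we may assume that $S^+\to Y$ is proper and surjective, and it is algebraic by Theorem \ref{thm gaga}(1). Let $g:S'\to R$ be the part of $\bar S$ over $R$. Then $g$ is proper, and $S^+$ is the complement in $S'$ of a normal crossing divisor $D$. We verify the hypothesis of Proposition \ref{prop criterion} at $y\in R(\C)$, using the notation of \S\ref{sect monodromy}.

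As $H$ has weight at most $-2$, we have $F^0_yH\cap\bar{F^{-1}_yH}=0$. The group $\Lambda$ is real, so $\Lambda_\C\subset\bar{F^{-1}_yH}$, and thus $F^0_yH\cap\Lambda_\C=0$. After shrinking $U$ there is therefore a subspace $Q$ with
\[H_\C=F^0_uH\oplus\Lambda_\C\oplus Q\qquad\text{for all }u\in U.\]
This gives
\[\cM_\Lambda\cong U\times(\Lambda_\C/\Lambda)\times Q\cong U\times(\C^*)^r\times\C^s.\]
The coordinates on $(\C^*)^r$, their inverses, and the coordinates on $\C^s$ embed $\cM_\Lambda$ as a closed submanifold of $U\times\C^{2r+s}$.

Let $\xi$ be the pullback of these $2r+s$ functions under the lift $g^{-1}(U)\setminus D\to\cM_\Lambda$ of Proposition \ref{prop lift}. By \eqref{eq nu}, near each point of $g^{-1}(y)$ the first $2r$ are Laurent monomials in the $t_k$ times units, and the last $s$ are holomorphic. So $\xi$ is meromorphic on $g^{-1}(U)$ once $U$ is small. The composition of the lift with $\cM_\Lambda\to\pi^{-1}(U)$ is the proper map $\phi$. Hence the lift is proper, and its fibers are contracted in $Y$. The same then holds for $(g,\xi)$, as required.
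\end{proof}

\subsection{General case}
Let $Y\subset\cM$ be as in Theorem \ref{thm main}, and choose $a<b$ with all weights in $[a,b]$. Write $Y=\widetilde Y/G$ as in Step 3 of Proposition \ref{prop alg}, so that $\widetilde Y$ is a period image in a fine period space. Let $Y_{[c,d]}$ be the image of $\widetilde Y$ in the level $3$ space $\cM_{[c,d]}$. It is again a period image. Products below run over $a<w\leq b$.

\begin{proof}[Proof of Theorem \ref{thm affine}]
For $d-c\geq2$, apply Proposition \ref{prop step} to $Y_{[c,d]}$ and
\[R=Y_{[c,d-1]}\times_{Y_{[c+1,d-1]}}Y_{[c+1,d]}.\]
It shows that $Y_{[c,d]}\to Y_{[c,d-1]}\times Y_{[c+1,d]}$ is affine. By induction on the length of the interval, $Y_{[a,b]}\to\prod_wY_{[w-1,w]}$ is affine. Since $\widetilde Y\to Y_{[a,b]}$ is finite, the map
\begin{equation}\label{eq affine}
\widetilde Y\to\prod_wY_{[w-1,w]}
\end{equation}
is affine. The maps $Y_{[w-1,w]}\to Y_w$ are finite, so $\widetilde Y\to\prod_wY_w$ is affine too. As $\widetilde Y\to Y$ is finite and surjective, Chevalley's theorem finishes the proof.
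\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(3)]
By Lemma \ref{lemma adjacent}, the exterior product of the $\Theta_w$ on $\prod_wY_{[w-1,w]}$ is ample relative to $\prod_w(Z_{w-1}\times Z_w)$. So is its pullback $\Theta$ along the affine map \eqref{eq affine}. The map $\widetilde Y\to\prod_w(Z_{w-1}\times Z_w)$ factors through $Z$, and hence $\Theta$ is ample relative to $\widetilde Y\to Z$ \cite[4.6.13]{ega}.

It remains to divide by $G$. Over an affine open subset of $Z$, each $G$-orbit in $\widetilde Y$ lies in an affine open set $\{s\neq0\}$, where $s$ is a section of a positive power of $\Theta^{|G|}$. The invariant section $\prod_{\gamma\in G}\gamma^*s$ descends to $Y$. Its nonvanishing locus contains the image of the orbit, and is the quotient of an affine scheme by $G$, hence affine. Thus $\Theta$ is ample relative to $Y\to Z$. Since $Z$ is quasiprojective, so is $Y$.
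\end{proof}

\end{document}
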